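\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\M{\mathbb M}
\def\e{\varepsilon}
\def\cS{\mathcal S}
\def\cO{\mathcal O}
\def\cH{\mathcal H}
\def\cD{\mathcal D}
\def\cU{\mathcal U}
\def\cL{\mathcal L}
\def\cT{\mathcal T}
\def\mm{\mathtt m}
\def\ff{\mathtt f}
\def\Im{\operatorname{Im}}
\def\diag{\operatorname{diag}}

\title{A short proof of the existence of beating KAM tori\\ for the quintic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

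\begin{abstract}
Haus and Procesi showed that the quintic Schr\"odinger equation on the circle has reducible quasi-periodic solutions along which four Fourier modes exchange energy for all time. We give a short and self-contained proof of their theorem. The twist condition comes from a topological argument at the separatrix, one change of variables reduces all the normal modes, and the Melnikov conditions are read off a list of integers. The KAM iteration is carried out in full, with a supremum norm on Taylor coefficients. The remainder improves from $O(\e^{2/3^-})$ to $O(\e^{1^-})$.
\end{abstract}

\section{Introduction}

This paper concerns small solutions of
\begin{equation}\label{nls}
-i\partial_tu+\partial_{xx}u=\sigma|u|^4u,\qquad x\in\T:=\R/2\pi\Z,\quad \sigma=\pm1 .
\end{equation}
The linear flow preserves the modulus of every Fourier coefficient. These moduli remain almost constant on the classical KAM tori of Schr\"odinger equations: see \cite{KP,Po}, and \cite{LY,PP} for \eqref{nls}. Gr\'ebert and Thomann \cite{GT} discovered a different regime. The resonant part of \eqref{nls} leaves the modes
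\[
\cS:=\{-2,-1,1,2\}
\]
invariant and acts on them like a pendulum. Its oscillations give solutions of \eqref{nls} that \emph{beat}, that is, exchange energy among these modes, over long finite times (see also \cite{HT}). Haus and Procesi \cite{HP} proved that a Cantor family of these motions persists for all time. Our aim is a simpler proof of their result.

\paragraph{Main result and strategy.}
Fix any $a>0$ and $p>1/2$. We identify a function with its Fourier coefficients and work in the space $\ell^{a,p}$ with norm $\|u\|_{a,p}^2=|u_0|^2+\sum_j|u_j|^2e^{2a|j|}|j|^{2p}$.

\begin{definition}
A quasi-periodic solution with rationally independent frequency $\omega\in\R^4$ is a classical solution $U(\omega t)$, where $U:\T^4\to\ell^{a,p}$ is an embedding. It is a \emph{reducible KAM torus} if there are symplectic coordinates $(\varphi,y,w,\bar w)$ in which the torus is $\{y=w=0\}$, the flow on it is $\dot\varphi=\omega$, and the linearized vector field in the normal variables $w$ has constant diagonal blocks of bounded size.
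\end{definition}

\begin{theorem}\label{main}
There exist $\e_0,\kappa>0$, a closed ball $\cO_0\subset\R^4$ and analytic functions $v_j:\cO_0\times\T^4\to\C$, $j\in\cS$, such that the following holds. For $0<\e<\e_0$ there are a set $\cO_\e\subset\cO_0$, with $|\cO_\e|/|\cO_0|\to1$ as $\e\to0$, and a bi-Lipschitz map $\omega^\infty=(0,1,1,4)+O(\e)$ from $\cO_\e$ into $\R^4$. For each $\xi=(\xi_0,\dots,\xi_3)\in\cO_\e$ and $k\in\Z$, equation \eqref{nls} has a quasi-periodic solution
\begin{equation}\label{sol}
u_{\e,k}=\e^{1/4}\Big(\sum_{j\in\cS}v_j(\xi;\omega^\infty(\xi)t)\,e^{i(j+k)x}e^{i(2jk+k^2)t}+\mathfrak r_{\e,k}\Big),\qquad
\|\mathfrak r_{\e,k}\|_{a,p}\le C_k\,\e|\log\e|^\kappa ,
\end{equation}
which is an analytic reducible KAM torus, of frequency $\omega^\infty(\xi)$ in the Galilean frame determined by $k$. The actions $|v_j(\xi;\varphi)|^2=\ff_j(\xi;\varphi_0)$ depend only on the first angle, and
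\begin{equation}\label{beat}
\begin{aligned}
\ff_{-2}(\xi;0)&\le\tfrac12,& \ff_1(\xi;0)&\le1,& \ff_{-1}(\xi;0)&\ge3,& \ff_2(\xi;0)&\ge\tfrac32,\\
\ff_{-2}(\xi;\pi)&\ge\tfrac32,& \ff_1(\xi;\pi)&\ge3,& \ff_{-1}(\xi;\pi)&\le1,& \ff_2(\xi;\pi)&\le\tfrac12,
\end{aligned}
\end{equation}
\begin{equation}\label{cons}
\ff_1+2\ff_2=\xi_1,\qquad \ff_{-1}-2\ff_2=\xi_2,\qquad \ff_{-2}+\ff_2=\xi_3,
\end{equation}
\begin{equation}\label{mono}
\ff_2(\xi;0)-\ff_2(\xi;\pi)\ \text{ increases with }\xi_0 .
\end{equation}
\end{theorem}

\begin{remark}
This is Theorem 1.1 of \cite{HP}, where the remainder is $O(\e^{2/3-\delta})$ for every $\delta>0$. The phase is printed there as $jk+k^2$. The Galilean symmetry used to derive it \cite[Remark 1.1]{HP} gives $2jk+k^2$.
\end{remark}

As in \cite{HP}, we prove a normal form (Proposition \ref{NF}) and then a KAM statement (Proposition \ref{KAM}). The proof is simpler in three places.
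\begin{enumerate}
\item \emph{Twist.} In \cite{HP} the twist is computed from a parameter-dependent Birkhoff normal form of order four at the centre of the pendulum, together with Vey's convergence theorem. We only use that the frequency map is continuous up to the separatrix. A topological argument then shows that its image contains an open set, and Sard's theorem does the rest. The only computation is the Hessian of an explicit function at one point.
\item \emph{Normal modes.} One equivariant change of variables replaces the two phase shifts, the Floquet reduction and the diagonalization of \cite{HP}. The Melnikov conditions then amount to the fact that the integers in \eqref{list} are nonzero and distinct in absolute value, which replaces a case-by-case Diophantine analysis.
\item \emph{Iteration.} We measure a Hamiltonian by the supremum of its coefficients in each degree. Momentum conservation makes the Poisson bracket estimate immediate. We need no majorant norms of vector fields, no ultraviolet cut-offs and no $\e$-dependent domains.
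\end{enumerate}

Several ingredients are borrowed. The pendulum comes from \cite{GT}. From \cite{HP} we keep the coordinates \eqref{coord}, the use of Floquet theory, the idea of testing resonances at the centre, where the frequency is irrational, and the triangular homological equation (see also \cite{PP}). The principle that twist can be detected at a hyperbolic singularity is due to Kn\"orrer \cite{Kn} and Zung \cite{Zu}. Zung obtains sharp asymptotics from a normal form at the singularity, whereas the qualitative statement we need has a direct proof. Our norm is that of Faou and Gr\'ebert \cite{FG}, with angles added, and the measure estimate follows the classical pattern of \cite{Po}. No result of these papers is used below. Beyond basic analysis, we rely on the Liouville--Arnold theorem, Sard's theorem and the Poincar\'e--Miranda theorem.

\section{Functional setting and main Propositions}

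\subsection{Functional setting}
Rescale $u\to\e^{1/4}u$ and put $\nu=\sigma\e/3$. Then \eqref{nls} reads $\dot u_j=i\partial_{\bar u_j}\cH$, where
\[
\cH=\M_2+\nu W,\qquad \M_r=\sum_jj^r|u_j|^2,\qquad W=\sum_{j_1+j_2+j_3=j_4+j_5+j_6}u_{j_1}u_{j_2}u_{j_3}\bar u_{j_4}\bar u_{j_5}\bar u_{j_6}.
\]
The mass $\M_0$ and the momentum $\M_1$ are conserved. We denote by $Z$ the average of $W$ along the flow of $\M_2$. Let $\|\cdot\|$ be a multiple of $\|\cdot\|_{a,p}$ that dominates the $\ell^1$ norm and is submultiplicative for convolution. A shift of the index by $k$ has norm at most $\mathsf w(k):=(1+|k|)^pe^{a|k|}$.

We use variables $(\varphi,y)\in\T^4\times\R^4$ and $w=(w_j)_{j\notin\cS}$, with
\[
X_F=(\partial_yF,\,-\partial_\varphi F,\,i\partial_{\bar w}F,\,-i\partial_wF),\qquad \{G,F\}=dG(X_F).
\]
On the complex domain
\[
\cU_s=\{|\Im\varphi|_\infty<s,\ |y|_\infty<s^2,\ \|w\|+\|\bar w\|<s\}
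\]
the variables $w^+=w$ and $w^-=\bar w$ are independent. All Hamiltonians and changes of variables will be real for real arguments. We split vectors of $\R^4$ as $\varphi=(\varphi_0,\varphi')$. For integer vectors, $|\cdot|$ is the $\ell^1$ norm and $\langle\ell\rangle=1+|\ell|$. Set
\[
\mm_0=(0,1,1,1),\qquad \mm_1=(0,1,-1,-2),\qquad \mm_2=(0,1,1,4).
\]

A monomial $e^{i\ell\cdot\varphi}y^mw_{j_1}^{\tau_1}\cdots w_{j_d}^{\tau_d}$ has \emph{degree} $2|m|+d$. We associate with it the integer vector $b=\sum_i\tau_i\mathbf e_{j_i}$ and the numbers
\[
\chi_r(\ell,b)=\mm_r\cdot\ell+\sum_jj^rb_j,\qquad r=0,1,2 .
\]
The monomial, or the pair $(\ell,b)$, is \emph{admissible} if $\chi_0=\chi_1=0$. Let $F$ be a series of admissible monomials, with coefficients $F_{\ell,m,\mathbf j}$ symmetric in $\mathbf j=((j_1,\tau_1),\dots,(j_d,\tau_d))$ and depending on a parameter $\xi\in\cO\subset\R^4$. We define
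\begin{equation}\label{norm}
\|F\|_s=\sum_{\ell,m,d}\mathsf w(\mm_1\cdot\ell)\,e^{s|\ell|}s^{2|m|+d}\sup_{\mathbf j}|F_{\ell,m,\mathbf j}|_\cO,
\qquad |f|_\cO=\sup_\cO|f|+\operatorname{Lip}_\cO f .
\end{equation}
Discarding monomials does not increase this norm.

\subsection{Main Propositions}

\begin{proposition}\label{NF}
There are a closed ball $\cO_0$, a number $\bar s\in(0,1/3)$ and a symplectic change of variables $(u,\bar u)=\Psi(\xi;\varphi,y,w,\bar w)$, analytic on $\cO_0\times\cU_{3\bar s}$ and independent of $\e$, with these properties.
\begin{itemize}
\item[$(i)$] At $y=w=0$ one has $u=\sum_{j\in\cS}v_j(\xi;\varphi)e^{ijx}$, where $|v_j|^2=\ff_j(\xi;\varphi_0)$ and \eqref{beat}--\eqref{mono} hold.
\item[$(ii)$] $\M_r\circ\Psi=\mm_r\cdot(\xi+y)+\sum_{j\notin\cS}j^r|w_j|^2$ for $r=0,1,2$.
\item[$(iii)$] $\|W\circ\Psi\|_{3\bar s}<\infty$ and, up to a constant,
\[
Z\circ\Psi=\lambda(\xi)\cdot y+\sum_{j\notin\cS}\Theta_j(\xi)|w_j|^2+(\text{degree}\ge3),
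\]
where $\lambda$ is a diffeomorphism of $\cO_0$ onto its image.
\item[$(iv)$] If $(\ell,b)\ne0$, $|b|\le2$ and $\chi_0=\chi_1=\chi_2=0$, then $\lambda\cdot\ell+\Theta\cdot b\neq0$ almost everywhere in $\cO_0$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{KAM}
For small $\e$ there is a set $\cO_\e\subset\cO_0$, with $|\cO_0\setminus\cO_\e|\to0$ as $\e\to0$, such that for each $\xi\in\cO_\e$ there is an analytic symplectic map $\Phi:\cU_{\bar s}\to\cU_{3\bar s}$ preserving $\M_0\circ\Psi$ and $\M_1\circ\Psi$ and satisfying, up to a constant,
\begin{equation}\label{final}
\cH\circ\Psi\circ\Phi=(\mm_2+\nu\lambda^\infty)\cdot y+\sum_{j\notin\cS}(j^2+\nu\Theta_j^\infty)|w_j|^2+(\text{degree}\ge3).
\end{equation}
Moreover $\|\Phi-\mathrm{id}\|_{C^1}+|\lambda^\infty-\lambda|_{\cO_\e}\le C\e|\log\e|^\kappa$ for some constants $C,\kappa$.
\end{proposition}

These are proved in Subsections \ref{proofNF} and \ref{proofKAM}.

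\subsection{Proof of Theorem \ref{main}}
Let $\omega^\infty=\mm_2+\nu\lambda^\infty$. It is bi-Lipschitz, because $\lambda^\infty$ is close to $\lambda$ in the Lipschitz norm. After removing a null set from $\cO_\e$, we may therefore assume that $\omega^\infty\cdot\ell\notin\Z$ for all $\ell\neq0$.

Multiplication by $e^{ikx}$ is a symplectic automorphism of $\ell^{a,p}$ that turns $\cH$ into $\cH+2k\M_1+k^2\M_0$. By Proposition \ref{NF}$(ii)$, the composition of this Hamiltonian with $\Psi\circ\Phi$ again has the form \eqref{final}. Its tangential frequency is $\omega_k=\omega^\infty+2k\mm_1+k^2\mm_0$, which is rationally independent, and its normal frequencies are $(j+k)^2+\nu\Theta_j^\infty$.

Terms of degree at least three affect neither the vector field on $\{y=w=0\}$ nor its linearization in the normal variables. Hence
\[
u_{\e,k}(t)=\e^{1/4}e^{ikx}\,(\Psi\circ\Phi)(\omega_kt,0,0,0)
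\]
is an analytic reducible KAM torus of \eqref{nls}. It is embedded because $\Phi$ is $C^1$-close to the identity. By $(ii)$ we have $v_j(\xi;\varphi+t\mm_r)=e^{ij^rt}v_j(\xi;\varphi)$, so \eqref{sol} follows from the bound on $\Phi-\mathrm{id}$. The remaining assertions are Proposition \ref{NF}$(i)$. \qed

\section{The Birkhoff Hamiltonian}

The monomials of $Z$ correspond to \emph{resonances}: pairs of triples of integers with equal sums and equal sums of squares. A resonance is \emph{trivial} if its two triples agree up to order. Indices outside $\cS$ are called \emph{normal}.

\begin{lemma}
Up to order, a nontrivial resonance with at most two normal indices has the form $(\mathbf t,-\mathbf t)$, where $\pm\mathbf t$ is $(1,1,-2)$, $(1,2,-3)$ or $(2,2,-4)$.
\end{lemma}
\begin{proof}
Two numbers are determined by their sum and their sum of squares, so the triples are disjoint. The squares of the elements of $\cS$ are $1$ and $4$, and the normal squares are $0,9,16,\dots$

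Suppose that only one triple contains normal indices. Their squares then add up to at most $11$, and this sum is $1$ or $2$ modulo $3$. This is impossible. If each triple contains one normal index, the two normal squares differ by at most $6$, so they are equal.

Thus the two triples always have the same absolute values. Being disjoint, they are opposite. So each has sum zero and contains no opposite pair. Since each has at least two entries in $\cS$, the list follows.
\end{proof}

Write $u_j=\sqrt{I_j}e^{i\phi_j}$ for $j\in\cS$ and $z=(u_j)_{j\notin\cS}$. Put $S_r=\sum_{j\in\cS}I_j^r$ and $q=\phi_2-2\phi_1+2\phi_{-1}-\phi_{-2}$. Counting permutations, we get
\begin{equation}\label{Z}
Z=g(I,q)+z^*Az+O(z^3),\qquad g=6S_1^3-9S_1S_2+4S_3+18I_1I_{-1}\sqrt{I_2I_{-2}}\cos q .
\end{equation}
The matrix $A$ is Hermitian. Up to transposition, its nonzero entries are
\begin{equation}\label{A}
A_{jj}=f:=18S_1^2-9S_2,\qquad A_{3,-3}=36\,u_1u_2\bar u_{-1}\bar u_{-2},\qquad A_{4,-4}=9\,u_2^2\bar u_{-2}^2 .
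\end{equation}

\section{The integrable invariant subspace}

On $\{z=0\}$ we take the conjugate pairs $(J,q)$ and $(K,\theta)$ defined by
\begin{equation}\label{coord}
I_2=J,\quad I_1=K_1-2J,\quad I_{-1}=K_2+2J,\quad I_{-2}=K_3-J,\qquad \theta=(\phi_1,\phi_{-1},\phi_{-2}).
\end{equation}
Then $g$ becomes a function $h(J,q,K)$, so $K$ is conserved. At $K_\star=(4,0,2)$, with $J=1+x$,
\begin{equation}\label{pend}
h=828-324x^2+72(1-x^2)^{3/2}\cos q .
\end{equation}
On the strip $|x|\le3/5$ this function has $\partial_J^2h<0$ and a positive coefficient of $\cos q$. On the boundary of the strip it is smaller than $h(1,\pi,K_\star)=756$. These three properties persist for $K$ in a small open ball $\mathcal B$ around $K_\star$.

It follows that $h$ has exactly two critical points in the strip: a \emph{centre} on $q=0$ and a \emph{saddle} on $q=\pi$. Their values are
\[
h_+(K)=\max_Jh(J,0,K),\qquad h_-(K)=\max_Jh(J,\pi,K).
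\]
Each level between $h_-$ and $h_+$ is a closed orbit around the centre. It is symmetric in $q$ and meets every line $q=\mathrm{const}$ or $J=\mathrm{const}$ at most twice.

Label such an orbit by $\xi=(\xi_0,K)$, where $2\pi\xi_0$ is the area it encloses. These labels fill a connected open set $\cD\subset\R^4$. The Liouville--Arnold theorem \cite[\S\S49--50]{Ar} provides real analytic symplectic coordinates $(\xi,\varphi)\in\cD\times\T^4$ in which $h=\mathsf h(\xi)$, while $J$, $q$ and $\theta-\varphi'$ are functions of $\xi$ and $\varphi_0$ alone (with $\theta-\varphi'$ of winding number zero). We place $\varphi=0$ at the point with $q=0$, $\theta=0$ and the larger value of $J$. By symmetry, $\varphi_0=\pi$ is the other crossing of $q=0$. If $T$ is the period of the orbit, the frequencies $\lambda=\nabla\mathsf h$ are
\begin{equation}\label{freq}
\lambda_0=-\frac{2\pi}T,\qquad \lambda'=\frac1T\int_0^T\partial_Kh\,dt .
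\end{equation}

Let $u_j=v_j(\xi;\varphi)$, $j\in\cS$, be this change of variables. Then $|v_j|^2=\ff_j(\xi;\varphi_0)$, and \eqref{cons} restates \eqref{coord}. Property \eqref{mono} holds because the orbits are nested. At $K_\star$, $q=0$, $x=\pm1/2$, formula \eqref{pend} gives $h=747+27\sqrt3>756$. So the orbits close to the separatrix cross $q=0$ at points with $J>3/2$ and $J<1/2$. By \eqref{coord}, the inequalities \eqref{beat} therefore hold on a nonempty open subset of $\cD$.

We shall use twice that a real analytic function on $\cD$ which is not identically zero is nonzero almost everywhere.

\subsection{The twist condition}

\begin{lemma}\label{twist}
$\det\partial_\xi\lambda\ne0$ almost everywhere in $\cD$.
\end{lemma}
\begin{proof}
For $K=K_\star$, both critical points lie at $I^\star=(I_1,I_{-1},I_2,I_{-2})=(2,2,1,1)$. By \eqref{Z}, the Hessian of $g(\cdot,\pi)$ at $I^\star$ is
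\[
\begin{pmatrix}84&126&144&144\\126&84&144&144\\144&144&114&162\\144&144&162&114\end{pmatrix}.
\]
It acts as $\diag(-42,-48)$ on vectors that are odd under $j\mapsto-j$, and as $\left(\begin{smallmatrix}210&288\\288&276\end{smallmatrix}\right)$ on even vectors. So it is invertible. The Hessian of $h_-$ at $K_\star$ is its Schur complement, in the variables $(J,K)$, with respect to $\partial_J^2h\ne0$, and is invertible too.

We can thus label the orbits near the separatrix by $e=h-h_-(K)\in(0,e_0]$ and $\eta=\nabla h_-(K)$, where $\eta$ ranges over a small cube $|\eta-\eta_\star|_\infty\le2\rho$. Note that $\eta$ is the value of $\partial_Kh$ at the saddle.

Let $e\to0$. The orbits have bounded length, and their speed is bounded below outside any neighbourhood of the saddle. So they spend a bounded time outside that neighbourhood. They also come arbitrarily close to the saddle, so $T\to\infty$. Both facts are uniform in $\eta$. By \eqref{freq}, $\lambda$ extends continuously to $e=0$, with
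\[
\lambda(0,\eta)=(0,\eta).
\]
Choose $e_0$ so small that $|\lambda'-\eta|_\infty\le\rho$ on the whole box, and then $c>0$ such that $\lambda_0\le-c$ on the face $e=e_0$.

The Poincar\'e--Miranda theorem \cite{Ku} states that a continuous map from a box in $\R^n$ to $\R^n$ has a zero if, for each $i$, its $i$-th component is $\ge0$ on one of the two faces orthogonal to the $i$-th axis and $\le0$ on the other. It applies to $\lambda-\alpha$ whenever $-c<\alpha_0<0$ and $|\alpha'-\eta_\star|_\infty<\rho$. The zero has $e>0$, since $\alpha_0\neq0$. Hence $\lambda(\cD)$ contains an open set. By Sard's theorem the critical values of $\lambda$ form a null set, so $\det\partial_\xi\lambda\not\equiv0$.
\end{proof}

\subsection{Melnikov conditions}
Define $c_j\in\R^3$ by requiring that $P(j)=c_j\cdot(P(1),P(-1),P(-2))$ for all polynomials $P$ of degree at most two. Then
\[
c_j\cdot\mm_r'=j^r,\qquad c_j-c_{-j}=(j,-j,0),\qquad c_2=(2,-2,1).
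\]
The last identity gives $v_j(\xi;\varphi)=e^{ic_j\cdot\varphi'}v_j(\xi;\varphi_0,0)$ for all $j\in\cS$. Put $\Gamma(t)=\diag(c_j\cdot t)_{j\notin\cS}$ for $t\in\R^3$. Substituting $u_j=v_j$ in \eqref{A}, we find
\begin{equation}\label{equiv}
A(\xi;\varphi)=e^{i\Gamma(\varphi')}A(\xi;\varphi_0,0)e^{-i\Gamma(\varphi')}.
\end{equation}
In a rotating frame the normal dynamics therefore depends on one angle only. Its fundamental matrix $X(\varphi_0)$ solves
\begin{equation}\label{floq}
\lambda_0\,\partial_{\varphi_0}X=i\big(A(\xi;\varphi_0,0)-\Gamma(\lambda')\big)X,\qquad X(0)=1 .
\end{equation}
This system splits into two $2\times2$ blocks, on $\{3,-3\}$ and $\{4,-4\}$, and scalar equations for $j=0$ and $|j|\ge5$. Each block of $X$ is unitary and analytic in $\xi\in\cD$. Let $\mu_j(\xi)$, $j\notin\cS$, be the eigenvalues of the blocks of $X(2\pi)$. There are four ways of labelling $\mu_{\pm3}$ and $\mu_{\pm4}$.

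\begin{lemma}\label{mel}
Let $0<|b|\le2$, and assume that $b$ is not of the form $\mathbf e_j-\mathbf e_{-j}$ with $|j|\ge5$. Then, for almost every $\xi\in\cD$ and each labelling, $\mu^b:=\prod_j\mu_j^{b_j}\neq1$.
\end{lemma}
\begin{proof}
The product of $1-\mu^b$ over the four labellings is a Laurent polynomial in the $\mu_j$ that is symmetric within each block. It is therefore analytic on $\cD$. We show that it has a nonzero limit as the orbit shrinks to the centre, $\xi\to(0,K_\star)$.

Near the centre, \eqref{pend} reads $h=900-432x^2-36q^2+\cdots$. Hence $\lambda_0\to-144\sqrt3$. By \eqref{freq} and \eqref{Z},
\[
\lambda'\to(\partial_{I_1}g,\partial_{I_{-1}}g,\partial_{I_{-2}}g)(I^\star,0)=(426,426,498),\qquad\text{so}\qquad c_j\cdot\lambda'\to402+24j^2 .
\]
Also $v_j(\xi;\varphi_0,0)\to\sqrt{I_j^\star}$ uniformly in $\varphi_0$, so that $f\to558$, $A_{3,-3}\to72$ and $A_{4,-4}\to9$. Thus $A-\Gamma(\lambda')$ tends, block by block, to a constant matrix. Its eigenvalues $D_j^\star$ are $156-24j^2$, shifted by $\pm72$ in the block $\{3,-3\}$ and by $\pm9$ in the block $\{4,-4\}$:
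\begin{equation}\label{list}
\begin{array}{c|c|c|c|c}
|j|&0&3&4&\ge5\\ \hline
D^\star_j&156&12,\ -132&-219,\ -237&156-24j^2\le-444 .
\end{array}
\end{equation}
These integers are nonzero. Their absolute values are distinct, except that $D_j^\star=D_{-j}^\star$ for $|j|\ge5$. So $D^\star\cdot b$ is a nonzero integer for each labelling, and the limiting value $\exp(-2\pi i\,D^\star\cdot b/(144\sqrt3))$ of $\mu^b$ is not $1$.
\end{proof}

\subsection{Proof of Proposition \ref{NF}}\label{proofNF}
Taking $b=\mathbf e_j-\mathbf e_{-j}$, $j=3,4$, in Lemma \ref{mel}, we see that both $2\times2$ blocks of $X(2\pi)$ have simple eigenvalues almost everywhere. By this and Lemma \ref{twist}, there is a small closed ball $\cO_0\subset\cD$ on which \eqref{beat} holds, $\lambda$ is a diffeomorphism, and
\[
X(2\pi)=Ve^{2\pi iD/\lambda_0}V^*.
\]
Here $V$ is block-diagonal and unitary, $D=\diag(D_j)$ is real, and both are analytic in $\xi$. In the scalar blocks we take $V=1$ and $D_j=\bar f-c_j\cdot\lambda'$, where $\bar f$ is the mean of $f$ over $\varphi_0$. Define
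\[
\Theta=D+\Gamma(\lambda'),\qquad Q(\xi;\varphi)=e^{i\Gamma(\varphi')}\,X(\varphi_0)Ve^{-iD\varphi_0/\lambda_0}\,e^{-i\Gamma(\varphi')} .
\]
The unitary matrix $Q$ is periodic in $\varphi_0$ by the choice of $V$ and $D$. It is a trigonometric polynomial in $\varphi'$, because $c_j-c_{-j}\in\Z^3$. All its scalar blocks equal $\exp\big(i\lambda_0^{-1}\int_0^{\varphi_0}(f-\bar f)\big)$, and $\Theta_j=\bar f$ on these blocks. From \eqref{equiv} and \eqref{floq} we obtain, with $B_r=\diag(j^r)=\Gamma(\mm_r')$,
\begin{equation}\label{Q}
\lambda\cdot\partial_\varphi Q=i(AQ-Q\Theta),\qquad \mm_r\cdot\partial_\varphi Q=i(B_rQ-QB_r).
\end{equation}

For a fixed $\xi\in\cO_0$, let $\Psi$ be given by
\[
u_j=v_j(\xi+y+Y;\varphi)\quad(j\in\cS),\qquad z=Q(\xi;\varphi)w,\qquad Y:=i\,w^*Q^*\partial_\varphi Q\,w\in\R^4 .
\]
It is symplectic, since $Y\cdot d\varphi+\Im(z^*dz)=\Im(w^*dw)$. Item $(i)$ has already been checked. By \eqref{Q},
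\[
\lambda\cdot Y+z^*A(\xi;\varphi)z=w^*\Theta w,\qquad \mm_r\cdot Y+z^*B_rz=w^*B_rw .
\]
The second identity gives $(ii)$, because $\sum_{j\in\cS}j^rI_j=\mm_r'\cdot K$. The first, inserted in \eqref{Z} after expanding $\mathsf h(\xi+y+Y)$, gives the formula in $(iii)$.

We now bound $W\circ\Psi$, whose monomials are admissible by $(ii)$. For small $\rho>0$, the map $\Psi$ is holomorphic and bounded, with values in $\ell^1\times\ell^1$, when $\xi$ lies in a complex neighbourhood of $\cO_0$ and
\[
|\Im\varphi_0|<\rho,\qquad|\Im\varphi'|_\infty<2a+2,\qquad|y|_\infty<\rho,\qquad\|w\|_{\ell^1}+\|\bar w\|_{\ell^1}<\rho .
\]
The polynomial $W$ is bounded on bounded sets of $\ell^1\times\ell^1$. Apply Cauchy's estimate, with radius $\rho/d$ in each of the $d$ normal directions. This gives
\[
|(W\circ\Psi)_{\ell,m,\mathbf j}|_{\cO_0}\le C\,e^{-\rho|\ell_0|-(2a+2)|\ell'|}\,\rho^{-|m|-d}\,\frac{d^d}{d!} .
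\]
Since $|\mm_1\cdot\ell|\le2|\ell'|$ and $d^d/d!\le e^d$, the norm \eqref{norm} is finite for small $s$. This completes $(iii)$.

Finally, let $(\ell,b)$ be as in $(iv)$. Suppose first that $b=0$, or $b=\mathbf e_j-\mathbf e_{-j}$ with $|j|\ge5$. Then $\Theta\cdot b=0$ and $\ell\neq0$, and the claim holds because $\lambda$ is a diffeomorphism. In the other cases, note that the equations $\chi_0=\chi_1=\chi_2=0$ mean $\ell'+\sum_jb_jc_j=0$. Hence
\[
\lambda\cdot\ell+\Theta\cdot b=\lambda_0\ell_0+D\cdot b .
\]
Where this vanishes we have $\mu^b=1$, and by Lemma \ref{mel} that happens only on a null set. \qed

\section{KAM theorem}

From now on we work in the variables of Proposition \ref{NF} and omit $\Psi$ from the notation. Constants $C$ do not depend on $\e$ or on the step of the iteration.

\subsection{Technical set-up}

\begin{lemma}\label{lie}
Let $\bar s\le s-\delta<s\le3\bar s$.
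\begin{itemize}
\item[$(i)$] $\|\{G,F\}\|_{s-\delta}\le C\delta^{-2}\|G\|_s\|F\|_s$.
\item[$(ii)$] Suppose that $\beta:=\delta^{-2}\|F\|_s$ is below a fixed small constant. Then the time-one flow $\Phi_F$ of $X_F$ maps $\cU_{s-\delta}$ into $\cU_s$, and $\|\Phi_F-\mathrm{id}\|_{C^1}\le C\beta$. If $H$ is analytic on $\cU_s$ and $G=\{H,F\}$ has finite norm, then
\[
\|H\circ\Phi_F-H-G\|_{s-\delta}\le C\beta\|G\|_s .
\]
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ It suffices to treat one term $(\ell,m,d)$ of $F$ and one term $(\tilde\ell,\tilde m,\tilde d)$ of $G$. The $(\varphi,y)$ part of the bracket multiplies their coefficients, with a total factor at most $|\ell||\tilde m|+|\tilde\ell||m|$. The $(w,\bar w)$ part is $d\tilde d$ times a contraction over one index $(j,\tau)$. Once the other indices of $F$ are fixed, the condition $\chi_0=0$ determines $\tau$ and $\chi_1=0$ determines $j$. So the contraction has at most one term.

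Symmetrization does not increase suprema, and both $\mathsf w$ and $|\cdot|_\cO$ are submultiplicative. Since $\partial_s$ multiplies the weight in \eqref{norm} by $|\ell|+(2|m|+d)/s$, we get
\begin{equation}\label{br}
\|\{G,F\}\|_s\le C\,\partial_s\|G\|_s\;\partial_s\|F\|_s .
\end{equation}
By convexity in $s$, the derivative of $\|F\|_s$ at $s-\delta$ is at most $\|F\|_s/\delta$. This proves $(i)$.

$(ii)$ Consider one term $(\ell,m,d)$ of $F$. By $\chi_1=0$, the sequence $\partial_{\bar w}F$ is bounded entrywise by $d\,|e^{i\ell\cdot\varphi}y^m|\sup_{\mathbf j}|F_{\ell,m,\mathbf j}|$ times the $(d-1)$-fold convolution power of $(|w_j|+|\bar w_{-j}|)_j$, shifted by $\mm_1\cdot\ell$. The sequence $\partial_wF$ is similar, and $\partial_yF$, $\partial_\varphi F$ are estimated with the $\ell^1$ norm. Hence $\sup_{\cU_s}|X_F|\le C\partial_s\|F\|_s$. So $|X_F|\le C\beta\delta$ on $\cU_{s-\delta/3}$, and Cauchy's estimate gives $|dX_F|\le C\beta$ on $\cU_{s-2\delta/3}$. The claims on the flow follow, also for complex times $|t|\le2$.

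Write $\operatorname{ad}G=\{G,F\}$. Applying \eqref{br} in $n$ equal steps from $s-\delta/2$ to $s-\delta$ gives $\|\operatorname{ad}^nG\|_{s-\delta}\le(Cn\beta)^n\|G\|_s$. It remains to sum the Taylor series $H\circ\Phi_F-H-G=\sum_{n\ge1}\operatorname{ad}^nG/(n+1)!$.
\end{proof}

\subsection{The iterative algorithm}
Let $\Pi$ be the projection onto degrees at most two. For $G=\Pi G$, let $[G]$ be the part with $(\ell,b)=0$, which is a combination of $1$, the $y_i$ and the $|w_j|^2$. We normalize the Hamiltonian as $H=\cH/\nu=\nu^{-1}\M_2+W$.

\paragraph{The Birkhoff step.}
A monomial $\mathfrak m$ satisfies $\{\M_2,\mathfrak m\}=-i\chi_2\mathfrak m$, so $Z$ is the part of $W$ with $\chi_2=0$. Divide each coefficient of $\nu(W-Z)$ by $i\chi_2$, and call the result $F_{\rm B}$. Since $\chi_2$ is a nonzero integer, $\|F_{\rm B}\|_{3\bar s}\le C\e$. Moreover $\{H,F_{\rm B}\}=Z-W+\{W,F_{\rm B}\}$. By Lemma \ref{lie}, $H_0:=H\circ\Phi_{F_{\rm B}}$ differs from $\nu^{-1}\M_2+Z$ by $O(\e)$ in the norm $\|\cdot\|_{2\bar s}$. Thus
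\[
H_0=N_0+R_0+P_0,\qquad N_0=\nu^{-1}\M_2+\Pi Z,\qquad\|R_0\|_{2\bar s}\le C\e,\qquad\|P_0\|_{2\bar s}\le C,
\]
with $\Pi R_0=R_0$ and $\Pi P_0=0$.

\paragraph{The KAM step.}
Put $s_n=(1+2^{-n})\bar s$ and $\Lambda_n=2^n|\log\e|$. Suppose that, for $\xi$ in a compact set $\cO_n$, we have $H_n=N_n+R_n+P_n$, where $\Pi R_n=R_n$, $\Pi P_n=0$ and, up to a constant,
\[
N_n=\nu^{-1}\M_2+\lambda^{(n)}\cdot y+\sum_j\Theta^{(n)}_j|w_j|^2 .
\]
Suppose also that
\begin{equation}\label{ind}
\|N_n-N_0\|_{s_n}+\|P_n-P_0\|_{s_n}\le1,\qquad \epsilon_n:=\|R_n\|_{s_n}\le1 .
\end{equation}
We have $\{N_n,\mathfrak m\}=-i\Delta^{(n)}_{\ell,b}\,\mathfrak m$, where
\[
\Delta^{(n)}_{\ell,b}=\nu^{-1}\chi_2(\ell,b)+\lambda^{(n)}\cdot\ell+\Theta^{(n)}\cdot b .
\]
Define $\cO_{n+1}$ by removing from $\cO_n$ the sets
\[
\mathfrak R^{(n)}_{\ell,b}=\big\{\xi\in\cO_n:\ |\Delta^{(n)}_{\ell,b}|<\Lambda_n^{-1}\langle\ell\rangle^{-7}\big\},\qquad(\ell,b)\ne0\text{ admissible},\quad|b|\le2 .
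\]
Norms in this step refer to $\cO_{n+1}$. We set $\delta=(s_n-s_{n+1})/7$, and write $\lesssim$ for an inequality that holds up to a power of $\Lambda_n$ whose exponent is independent of $n$ and $\e$.

For $G=\Pi G$, let $\cL G$ be obtained from $G-[G]$ by dividing each coefficient by $i\Delta^{(n)}_{\ell,b}$. Then $\{N_n,\cL G\}=[G]-G$. The term $\nu^{-1}\chi_2$ does not depend on $\xi$, so $\Delta^{(n)}_{\ell,b}$ has Lipschitz constant at most $C\langle\ell\rangle$. Therefore $|1/\Delta^{(n)}_{\ell,b}|_{\cO_{n+1}}\le C\Lambda_n^2\langle\ell\rangle^{15}$, and $\|\cL G\|_{s-\delta}\lesssim\|G\|_s$.

The operator $\cT=\cL\Pi\{P_n,\cdot\}$ raises the degree, so $\cT^3=0$. Consequently $F_n=(1+\cT+\cT^2)\cL R_n$ satisfies
\[
F_n=\cL S,\qquad S:=R_n+\Pi\{P_n,F_n\},\qquad\text{and}\qquad\|F_n\|_{s_n-5\delta}\lesssim\epsilon_n .
\]
It follows that $\{H_n,F_n\}=[S]-S+\{R_n+P_n,F_n\}$, which has norm $\lesssim\epsilon_n$ at $s_n-6\delta$. If $\delta^{-2}\|F_n\|_{s_n-5\delta}$ is small, Lemma \ref{lie} gives
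\[
H_{n+1}:=H_n\circ\Phi_{F_n}=N_n+[S]+P_n+(1-\Pi)\{P_n,F_n\}+E,\qquad\|E\|_{s_{n+1}}\lesssim\epsilon_n^2 ,
\]
where $E$ includes $\{R_n,F_n\}$. We take
\[
N_{n+1}=N_n+[S],\qquad R_{n+1}=\Pi E,\qquad P_{n+1}=P_n+(1-\Pi)(\{P_n,F_n\}+E).
\]
Thus there is a fixed exponent $\kappa$ such that
\begin{equation}\label{step}
\epsilon_{n+1}\le\Lambda_n^\kappa\epsilon_n^2,\qquad
\|N_{n+1}-N_n\|_{s_{n+1}}+\|P_{n+1}-P_n\|_{s_{n+1}}+\delta^{-2}\|F_n\|_{s_n-5\delta}\le\Lambda_n^\kappa\epsilon_n .
\end{equation}

\subsection{Proof of Proposition \ref{KAM}}\label{proofKAM}

\paragraph{Convergence.}
Let $t_n=\Lambda_{n+1}^\kappa\epsilon_n$. Since $\Lambda_n\Lambda_{n+2}=\Lambda_{n+1}^2$, \eqref{step} gives $t_{n+1}\le t_n^2$. Also $t_0\le C\e|\log\e|^\kappa$. For small $\e$ we obtain $\sum t_n\le2t_0$, so \eqref{ind} and the smallness condition on $F_n$ hold at every step.

Let $\cO_\e=\bigcap_n\cO_n$. On this set, $N_n-N_0$ and $P_n$ converge and $R_n\to0$ in the norm $\|\cdot\|_{\bar s}$. Moreover
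\begin{equation}\label{drift}
|\lambda^{(n)}-\lambda|_{\cO_n}+\sup_j|\Theta_j^{(n)}-\Theta_j|_{\cO_n}\le C\e|\log\e|^\kappa .
\end{equation}
Each $\Phi_{F_n}:\cU_{s_{n+1}}\to\cU_{s_n}$ is $Ct_n$-close to the identity in $C^1$, and preserves $\M_0$ and $\M_1$ because $F_n$ is admissible. So the maps $\Phi_{F_{\rm B}}\circ\Phi_{F_0}\circ\dots\circ\Phi_{F_n}$ converge uniformly on $\cU_{\bar s}$ to an analytic symplectic map $\Phi$ with the stated bound. Since $a>0$, the function $\cH$ is continuous on $\ell^{a,p}$. We can therefore pass to the limit in $H_n=N_n+R_n+P_n$, which gives \eqref{final}.

\paragraph{Measure estimate.}
Suppose that $\mathfrak R^{(n)}_{\ell,b}$ is not empty. Then $|\chi_2(\ell,b)|\le C\e\langle\ell\rangle$. Together with $\chi_1=0$, this gives $|\sum_jj^rb_j|\le C\langle\ell\rangle$ for $r=1,2$. Hence $b$ is supported in $\{|j|\le C\langle\ell\rangle\}$; for $b=\mathbf e_j-\mathbf e_k$ with $j\ne k$, use $|j+k|\le|j^2-k^2|$. So for each $\ell$ at most $C\langle\ell\rangle^2$ vectors $b$ occur.

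Take $\lambda$ as the coordinate on $\cO_0$. By \eqref{drift}, $\Delta^{(n)}_{\ell,b}-\lambda\cdot\ell$ has Lipschitz constant at most $C+o(1)|\ell|$ as $\e\to0$. This is less than half the Euclidean length of $\ell$ once $|\ell|\ge\ell_*$, with $\ell_*$ independent of $n$ and $\e$. For such $\ell$, every line parallel to $\ell$ meets $\mathfrak R^{(n)}_{\ell,b}$ in a set of diameter at most $C\Lambda_n^{-1}\langle\ell\rangle^{-7}$. By Fubini's theorem, these resonant sets have total measure at most
\[
C\sum_{n\ge0}\ \sum_{\ell\in\Z^4}\Lambda_n^{-1}\langle\ell\rangle^{-5}\le\frac{C}{|\log\e|}.
\]

There remain finitely many pairs $(\ell,b)$, those with $|\ell|<\ell_*$. For them the integer $\chi_2(\ell,b)$ must vanish when $\e$ is small. By \eqref{drift},
\[
\bigcup_n\mathfrak R^{(n)}_{\ell,b}\subset\big\{\xi\in\cO_0:\ |\lambda\cdot\ell+\Theta\cdot b|\le2/|\log\e|\big\}.
\]
By Proposition \ref{NF}$(iv)$, the measure of this set tends to zero with $\e$. Hence $|\cO_0\setminus\cO_\e|\to0$. \qed

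\end{document}
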